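\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{The giant component of the Erd\H{o}s--R\'enyi process\\
with forbidden degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigskip

In the Erd\H{o}s--R\'enyi process with forbidden degree $k$, a vertex loses all
its edges whenever its degree reaches $k$. Mercier proved that the proportion of
vertices in the largest component converges to the probability that the local
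limit is infinite. We give a short proof, for every $k$ and every time. It uses
two modifications of the finite graph, deleting an edge and inserting a star
with three edges, together with a counting argument in the style of Burton and
Keane. It needs neither multitype branching processes nor sprinkling. We also
recover Mercier's results that there is never a giant component if $k\le3$, and
that there is one at some time if $k\ge5$.

\section{Introduction}

\subsection{The model}

Fix an integer $k\ge1$ and a time $t\ge0$. A \emph{labelled graph} is a loopless
multigraph whose edges carry distinct labels in $[0,t]$. We write $(uv,s)$ for
an edge with endpoints $u,v$ and label $s$.

A finite labelled graph $G$ drives the following dynamics. We start with no
edges, and each edge of $G$ arrives at the time given by its label. The
\emph{load} of a vertex at time $s$ is its degree just before $s$, plus one if
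it receives an edge at time $s$. A vertex whose load is $k$ \emph{fires}: all
its edges are removed, including the new one. Thus
\begin{equation}\label{rule}
\begin{gathered}
\text{$(uv,s)$ is present at time $s'\ge s$ if and only if}\\
\text{neither $u$ nor $v$ fires during $[s,s']$.}
\end{gathered}
\end{equation}
Let $\Phi(G)$ be the graph obtained at time $t$. Its degrees are at most $k-1$,
and its vertices of degree $k-1$ are called \emph{saturated}.

Let $G^\infty_{n,t}$ be the labelled graph on $\{1,\dots,n\}$ in which the pairs
of vertices receive edges according to independent Poisson processes of rate
$1/n$ on $[0,t]$. The object of study is $G^k_{n,t}=\Phi(G^\infty_{n,t})$. We
write $|C|$ for the number of vertices of a component $C$, and $\Cmax$ for the
largest of these numbers.

Let $T^\infty_t$ be the Galton--Watson tree with root $o$, Poisson$(t)$
offspring and independent uniform labels. Let $B_R(G,v)$ be the labelled
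subgraph of $G$, rooted at $v$, induced by the vertices within distance $R$ of
$v$. We show in Section~\ref{sec:local} that almost surely
$\Phi(B_R(T^\infty_t,o))$ converges edge by edge as $R\to\infty$. The limit is
denoted by $\Phi(T^\infty_t)$, and the component of $o$ in it by $T^k_t$.

\subsection{Context}

The model was proposed by Benjamini and studied by Mercier \cite{Mercier}, to
whom the four theorems below are due. A related model is the degree constrained
process, in which an edge that would violate the constraint is simply refused.
Its phase transition was established by Warnke and Wormald \cite{WW}, and its
local limit by R\'ath, Sz\H{o}ke and Warnke \cite{RSW}.

A local limit, in the sense of Benjamini and Schramm \cite{BS}, gives the
proportion of vertices in components of size at least $K$, for each fixed $K$.
To find the size of the giant component one must also show that, for large $K$,
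nearly all these vertices lie in a single component; see van der Hofstad
\cite{vdH} for a general account. The usual tool is sprinkling, as in
\cite{BR}, and this is the route of \cite{Mercier}. There $T^k_t$ is described
as a branching process with a continuum of types, and its spectral radius and
survival probability are studied as $t$ varies. Two components are then explored
to logarithmic depth at time $t-\epsilon$, and are joined by a later edge. We
know of no other proof for this model.

Our argument is closer to the proof by Burton and Keane \cite{BK} that
percolation on $\mathbb Z^d$ has at most one infinite cluster. We take from it
the idea of creating, by a local modification, a kind of branching vertex that
is rare for deterministic reasons. Arguments by insertion and deletion of edges
are standard in percolation; see \cite{NS,LS}. Two ideas are taken from
\cite{Mercier}: the restriction to vertices of small degree in
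Section~\ref{sec:k5}, and the propagation paths of Section~\ref{sec:local}. No
result of these papers is used. Apart from elementary probability, we rely only
on the Mecke formula \eqref{mecke}.

\subsection{Obstacles and how they are handled}

\begin{enumerate}
\item \emph{Lack of monotonicity.} One more edge can destroy many others. We
only make modifications that change no firing, so that their effect on the
final graph is known exactly.
\item \emph{Saturation.} A large component might have almost no vertex that can
accept a new edge. Deleting one edge shows that this is unlikely
(Lemma~\ref{lem:room}).
\item \emph{Several large components.} Take three distant vertices that can
accept an edge and that lie in large components, not all in the same one.
Joining them to an isolated vertex creates what we call a fork. Every graph has
few forks (Lemma~\ref{lem:forks}), so there are few such triples. Two of the
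three vertices may share a component, which is why this also rules out exactly
two giant components.
\end{enumerate}

\subsection{Results}

The theorems are numbered as in \cite{Mercier}. The main one is
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:k3}
If $k\le3$, then $\Cmax(G^k_{n,t_n})/n\to0$ in probability, for every sequence
of times $(t_n)$.
\end{thm}

\begin{thm}\label{thm:k5}
If $k\ge5$, then for every $t$ in some open interval,
$\Cmax(G^k_{n,t})=\Theta(n)$ with probability tending to $1$.
\end{thm}

\begin{thm}\label{thm:local}
Let $1\le k\le\infty$ and $t\ge0$. Rooted at an independent uniform vertex,
$G^k_{n,t}$ converges in distribution to $T^k_t$ for the local topology.
\end{thm}

\begin{thm}\label{thm:main}
For every integer $k\ge1$ and every $t\ge0$,
\[
\frac{\Cmax(G^k_{n,t})}{n}\xrightarrow[n\to\infty]{}\P(|T^k_t|=\infty)
\qquad\text{in probability.}
\]
\end{thm}

Sections~\ref{sec:k3} to~\ref{sec:main} treat these theorems in turn. The proof
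of Theorem~\ref{thm:main} consists of Sections~\ref{sec:modif},
\ref{sec:local} and~\ref{sec:main}.

\section{No giant component ever appears if $k\le3$}\label{sec:k3}

\subsection{Modifications that change no firing}\label{sec:modif}

In this subsection $k$ is arbitrary.

\begin{defi}
Let $u$ be a vertex of a finite labelled graph $G$. Its \emph{window} $A_G(u)$
is the set of $s\in[0,t]$ such that the load of $u$ is at most $k-2$ throughout
$[s,t]$. Its \emph{weight} $a_G(u)\in[0,t]$ is the length of this interval. The
weight $a_G(C)$ of a set $C$ of vertices is the sum of their weights.
\end{defi}

A saturated vertex has an empty window. We omit the index $G$ when the graph is
clear.

\begin{lem}\label{lem:modif}
Let $G$ be a finite labelled graph.
\begin{enumerate}
\item[(a)] If $x=(uv,s)$ is an edge of $\Phi(G)$, then $\Phi(G-x)=\Phi(G)-x$.
Moreover $s\in A_{G-x}(u)\cap A_{G-x}(v)$, and every other vertex has the same
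window in $G-x$ as in $G$.
\item[(b)] Let $k\ge4$ and let $w,u_1,u_2,u_3$ be distinct vertices, with $w$
isolated in $G$. Let $x_i=(wu_i,s_i)$, where the $s_i\in A_G(u_i)$ are distinct
new labels. Then $\Phi(G+x_1+x_2+x_3)=\Phi(G)+x_1+x_2+x_3$.
\end{enumerate}
\end{lem}

\begin{proof}
We check, by induction over the arrival times, that the modified dynamics has
the same firings as the original one. As long as this holds, \eqref{rule} shows
that the two differ only by the deleted or inserted edges. So only the endpoints
of these edges can have different loads.

In (a), the original loads of $u$ and $v$ are at most $k-1$ during $[s,t]$,
because $x$ survives. Their modified loads are smaller by one, hence at most
$k-2$. In (b), the original load of $u_i$ is at most $k-2$ during $[s_i,t]$, so
its modified load is at most $k-1$; the load of $w$ is at most $3<k$. In both
cases a vertex whose two loads differ fires in neither dynamics. This completes
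the induction, and the claims about windows follow from the same comparison of
loads.
\end{proof}

The edge set of $G=G^\infty_{n,t}$ is a Poisson process. Its intensity $\lambda$
is $1/n$ times the product of the counting measure on pairs of vertices and the
Lebesgue measure on $[0,t]$. The Mecke formula \cite[Theorem~4.4]{LP} states
that, for $j\ge1$ and measurable $f\ge0$,
\begin{multline}\label{mecke}
\E\sum_{\substack{x_1,\dots,x_j\in G\\ \text{distinct}}}f(x_1,\dots,x_j,G)\\
=\E\int f(x_1,\dots,x_j,G+x_1+\dots+x_j)\,\lambda(dx_1)\cdots\lambda(dx_j).
\end{multline}

\begin{cor}\label{cor:delete}
For $G=G^\infty_{n,t}$ and every measurable $g\ge0$,
\[
\E\sum_{x=(e,s)\in\Phi(G)}\ \sum_{u\in e}g(u,s,G-x)
\ \le\ \E\sum_{u=1}^n\int_{A_G(u)}g(u,s,G)\,ds .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:modif}(a), the left-hand side is at most
\[
\E\sum_{x=(e,s)\in G}\ \sum_{u\in e}g(u,s,G-x)\ind{s\in A_{G-x}(u)}.
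\]
By \eqref{mecke} with $j=1$, this equals $(n-1)/n$ times the right-hand side.
\end{proof}

We shall combine this with the following observation.
\begin{equation}\label{half}
\begin{gathered}
\text{When an edge is deleted from a component $C$, one of its endpoints}\\
\text{is left in a component $C'\subset C$ with $|C'|\ge|C|/2$.}
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:k3}}

If $k\le2$ then $\Cmax\le2$. For $k=3$ the theorem follows from Markov's
inequality and the next bound, which is uniform in $t$.

\begin{prp}
For $k=3$, $n\ge2$ and $t\ge0$, we have
$\E[\Cmax(\Cmax-2)]\le32\,n\ln n+n$.
\end{prp}

\begin{proof}
Let $L=4\ln n$. Call an edge of $G^3_{n,t}$ \emph{young} if its label exceeds
$t-L$, and let $y(C)$ be the number of young edges of a component $C$. Apply
Corollary~\ref{cor:delete} to $g(u,s,G)=|C|\ind{s>t-L}$, where $C$ is the
component of $u$ in $\Phi(G)$. Each component is a path or a cycle, so it has at
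most two unsaturated vertices, and the right-hand side is at most $2Ln$. By
\eqref{half},
\[
\E\sum_C y(C)\,|C|\le4Ln .
\]
If a saturated vertex has no young edge, then $t\ge L$ and the vertex received
no edge during $(t-L,t]$. The probability that such a vertex exists is at most
$ne^{-L(n-1)/n}\le1/n$. If there is none, then $|C|-2\le2y(C)$ for every $C$.
Hence $\E[\Cmax(\Cmax-2)]\le8Ln+n$.
\end{proof}

\begin{rem}
The longer argument of \cite[Section~2]{Mercier} gives this intermediate bound
without the logarithm.
\end{rem}

\section{A giant component appears at some time if $k\ge5$}\label{sec:k5}

We deduce Theorem~\ref{thm:k5} from Theorem~\ref{thm:main}, whose proof does not
use this section.

\begin{proof}[Proof of Theorem~\ref{thm:k5}]
Call a vertex of $T^\infty_t$ \emph{calm} if it has at most three children. Its
degree is at most $4<k$, so it never fires, and every edge between calm vertices
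survives. Let $\xi$ be a Poisson$(t)$ variable. Given that the root is calm, its
component among the calm vertices is a Galton--Watson tree with mean offspring
\[
\E[\xi\mid\xi\le3]\;\P(\xi\le3)=te^{-t}(1+t+t^2/2).
\]
At $t=2$ this equals $10e^{-2}>1$. So $\P(|T^k_t|=\infty)>0$ for all $t$ near
$2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The local limit}\label{sec:local}

Write $T=T^\infty_t$, and let $v_1,v_2$ be independent uniform vertices,
independent of $G^\infty_{n,t}$. We prove Theorem~\ref{thm:local} in the
following form.

\begin{prp}\label{prp:local}
For $1\le k\le\infty$ and every $r$, the pair
$\bigl(B_r(G^k_{n,t},v_1),B_r(G^k_{n,t},v_2)\bigr)$, taken up to isomorphism of
each rooted labelled graph, converges in total variation to two independent
copies of $B_r(T^k_t,o)$.
\end{prp}

\subsection{The case $k=\infty$}

This case is classical. Reveal the edges at the vertices within distance $r$ of
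$v_1$ or $v_2$, one vertex at a time, in breadth-first order. Suppose that $m$
vertices have been discovered. The labels of the edges from the current vertex
to undiscovered vertices form a Poisson process of rate $1-m/n$ on $[0,t]$. In
$T$, the labels of the edges from a vertex to its children form one of rate $1$.
The two can be coupled so as to differ with probability at most $tm/n$. The
current vertex has a new edge to a discovered vertex with probability at most
$tm/n$, and two edges to the same undiscovered vertex with probability at most
$t^2/n$.

Hence, for every $M$, the coupling with two independent copies of $T$ fails with
probability at most $1/n+M(2tM+t^2)/n+p_M$. Here $1/n=\P(v_1=v_2)$, and $p_M$ is
the probability that the two trees together have more than $M$ vertices of depth
at most $r+1$. Let $n\to\infty$, and then $M\to\infty$.\qed

\subsection{Propagation paths}

Now let $k<\infty$.

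\begin{defi}
Let $0\le r<R$. An \emph{$(r,R)$-propagation path} consists of a path
$o=z_0,z_1,\dots,z_R$ in $T$, with $z_i$ at depth $i$, and of edges
$f_r,\dots,f_{R-1}$ with strictly decreasing labels, such that $f_i$ is incident
to $z_i$. Its existence depends only on $B_R(T,o)$.
\end{defi}

\begin{lem}\label{lem:propa}
\leavevmode
\begin{enumerate}
\item[(a)] An $(r,R)$-propagation path exists with probability at most
$(t^2+2t)^R/(R-r)!$, which tends to $0$ as $R\to\infty$.
\item[(b)] If there is none, then each vertex of depth at most $r$ has the same
firing times in all finite labelled graphs $G$ with $B_R(G,o)=B_R(T,o)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Condition on the unlabelled tree, and let $\xi(z)$ be the number of children
of $z$. Given $z_0,\dots,z_R$, there are at most $\prod_{i<R}(1+\xi(z_i))$
choices for the edges $f_i$. Each choice has strictly decreasing labels with
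probability at most $1/(R-r)!$. The sum of the products over all paths has
expectation $\bigl(\E[\xi(1+\xi)]\bigr)^R=(t^2+2t)^R$.

(b) Take two such graphs. For $v\in B_R(T,o)$, let $\sigma(v)$ be the first time
at which $v$ fires in exactly one of them, or $\infty$ if there is no such time.
Suppose that $v$ has depth less than $R$ and that $\sigma(v)<\infty$. The edges
at $v$ are the same in both graphs, and $\sigma(v)$ is the label of one of them.
The two loads of $v$ differ at time $\sigma(v)$, so some edge $vv'$ is present
just before $\sigma(v)$ in only one of the two dynamics. The earlier firings of
$v$ agree, so \eqref{rule} gives $\sigma(v')<\sigma(v)$.

If a vertex of depth at most $r$ has $\sigma<\infty$, iterate this step from it.
Since $\sigma$ decreases strictly, we get a self-avoiding path, which can only
stop at a vertex $z_R$ of depth $R$. In a tree, such a path ends with
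$z_r,\dots,z_R$, where $z_i$ is the ancestor of $z_R$ at depth $i$. The edges
with labels $\sigma(z_r)>\dots>\sigma(z_{R-1})$ then give a propagation path.
\end{proof}

By Lemma~\ref{lem:propa}, almost surely each vertex of $T$ has the same firing
times in all finite subtrees that contain a large enough ball around $o$. So
$\Phi(T)$ is well defined. An edge belongs to it if and only if it survives in
all large enough balls around that edge, in agreement with \cite{Mercier}.

\begin{proof}[Proof of Proposition~\ref{prp:local} for $k<\infty$]
By \eqref{rule}, the ball $B_r(\Phi(G),v)$ is determined by $B_r(G,v)$ and the
firing times of its vertices. Use the case $k=\infty$ to couple the $R$-balls of
$v_1$ and $v_2$ in $G^\infty_{n,t}$ with those of two independent copies of $T$.
Suppose that the coupling succeeds and that neither copy has an
$(r,R)$-propagation path. Then, by Lemma~\ref{lem:propa}(b), the $r$-balls still
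agree after $\Phi$ is applied. Let $n\to\infty$, and then $R\to\infty$.
\end{proof}

\begin{cor}\label{cor:lln}
Let $N_K$ be the number of vertices of $G^k_{n,t}$ in components of size at
least $K$, and let $I$ be the number of isolated vertices of $G^\infty_{n,t}$.
Then $N_K/n\to\P(|T^k_t|\ge K)$ and $I/n\to e^{-t}$ in $L^2$.
\end{cor}

\begin{proof}
Each ratio is the proportion of vertices with a property that is determined by a
ball of fixed radius. Its first moment is the probability that $v_1$ has the
property, and its second moment is the probability that both $v_1$ and $v_2$
have it. By Proposition~\ref{prp:local}, these tend to the stated limit and to
its square.
\end{proof}

\section{The local limit gives the size of the giant component}\label{sec:main}

Theorem~\ref{thm:main} is trivial for $t=0$, so fix $t>0$. Write
$G=G^\infty_{n,t}$ and $H=\Phi(G)$. Let $K\ge2$ be an integer, and call a set of
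vertices \emph{large} if it has at least $K$ elements.

Let $C^*$ be a large component of $H$ of maximal weight, and let $\mathcal L$ be
the set of the other large components. If there is no large component, let
$\mathcal L=\emptyset$. Note that $|\mathcal L|\le n/K$. Put
\[
M_K=\sum_{C\in\mathcal L}|C|,\qquad Z_K=\sum_{C\in\mathcal L}a(C).
\]
The theorem follows from two lemmas. The first compares the size of the
components with their weight. The second says that $\mathcal L$ has little
weight.

\begin{lem}\label{lem:room}
We have
$\displaystyle\E\sum_{C:\,|C|\ge2}\frac{|C|^2}{a(C)+2t}\le4n$, where the sum is
over components of $H$.
\end{lem}

\begin{lem}\label{lem:weight}
We have $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\E Z_K/n=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:room},
\[
(\E M_K)^2\le
\Bigl(\E\sum_{C\in\mathcal L}\frac{|C|^2}{a(C)+2t}\Bigr)
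\Bigl(\E\sum_{C\in\mathcal L}(a(C)+2t)\Bigr)
\le4n\Bigl(\E Z_K+\frac{2tn}K\Bigr).
\]
So $\lim_K\limsup_n\E M_K/n=0$, by Lemma~\ref{lem:weight}.

If there is a large component, then $N_K-M_K=|C^*|\le\Cmax\le N_K$. Otherwise
$N_K=0$ and $\Cmax<K$. In both cases $|\Cmax-N_K|\le M_K+K$, and
Corollary~\ref{cor:lln} gives
\[
\limsup_n\E\Bigl|\frac{\Cmax}n-\P(|T^k_t|=\infty)\Bigr|
\le\limsup_n\frac{\E M_K}n+\P(K\le|T^k_t|<\infty).
\]
Both terms tend to $0$ as $K\to\infty$.
\end{proof}

\subsection{Deleting an edge: proof of Lemma~\ref{lem:room}}

Apply Corollary~\ref{cor:delete} to $g(u,s,G)=|C|/a_G(C)$, where $C$ is the
component of $u$ in $\Phi(G)$, with $g=0$ if $a_G(C)=0$. Each component $C$
contributes $|C|$ or $0$ to the right-hand side, which is therefore at most $n$.

On the left-hand side, consider an edge $x$ of a component $C$. Almost surely
its label $s$ is less than $t$. Take the endpoint $u$ and the component $C'$
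given by \eqref{half}. By Lemma~\ref{lem:modif}(a), $C'$ is the component of $u$
in $\Phi(G-x)$, and
\[
0<t-s\le a_{G-x}(C')\le a_G(C)+2t,
\]
since only the two endpoints of $x$ can change weight. Hence
\[
g(u,s,G-x)\ge\frac{|C|}{2(a_G(C)+2t)} .
\]
A component with $|C|\ge2$ has at least $|C|/2$ edges, and the lemma
follows.\qed

\subsection{Every graph has few forks}

\begin{defi}
An ordered triple of vertices of a multigraph $F$ is \emph{split} if the three
vertices lie in large components, not all in the same one, and their pairwise
distances are at least $K$ (possibly infinite). A \emph{fork} of $F$ is a vertex
$w$ of degree $3$ whose neighbours form a split triple of $F-w$.
\end{defi}

\begin{lem}\label{lem:forks}
A multigraph $F$ on $n$ vertices has at most $2n/K$ forks.
\end{lem}

\begin{proof}
Let $B$ be the set of edges whose deletion cuts their component into two large
parts. Call the components of $F-B$ \emph{pieces}. The edges of $B$ are bridges,
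so contracting the pieces gives a forest with edge set $B$. Let $d(P)$ be the
degree of a piece $P$ in this forest, and let $f(P)$ be the number of forks in
$P$.

A fork $w$ is of one of two kinds.
\begin{itemize}
\item Its neighbours lie in three different components of $F-w$. Then its three
edges are in $B$, so $\{w\}$ is a piece of degree $3$.
\item Exactly two of its neighbours lie in the same component of $F-w$. Then the
edge to the third neighbour is in $B$. Moreover $w$ lies on a cycle with more
than $K$ vertices. A cycle contains no bridge, so the piece of $w$ is large.
\end{itemize}
In particular every fork is an endpoint of an edge of $B$, so $f(P)\le d(P)$ for
every piece. We claim that, if $d(P)\ge1$,
\[
f(P)\le d(P)-2+2\cdot\ind{P\text{ is large}} .
\]
For large $P$ this has just been shown. If $P$ is not large, then $d(P)\ge2$,
because a piece of degree $1$ is an entire side of an edge of $B$. If in
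addition $P$ contains a fork, this fork is of the first kind, so $f(P)=1$ and
$d(P)=3$. The claim follows.

Sum the claim over the pieces with $d(P)\ge1$. They form a forest, so
$\sum(d(P)-2)\le0$, and at most $n/K$ of them are large.
\end{proof}

\subsection{Inserting a star: proof of Lemma~\ref{lem:weight}}

If $k\le3$, each component has at most two unsaturated vertices, so
$Z_K\le2tn/K$ and we are done. Assume that $k\ge4$, and let
\[
Y=\sum_{(u_1,u_2,u_3)\text{ split in }H}a(u_1)\,a(u_2)\,a(u_3).
\]

Apply \eqref{mecke} with $j=3$ to the indicator that $x_1,x_2,x_3$ are the three
edges at a fork of $\Phi(G)$. By Lemma~\ref{lem:forks}, the left-hand side is at
most $3!\cdot2n/K$. For the right-hand side, choose a vertex $w$ isolated in
$G$, a split triple $(u_1,u_2,u_3)$ of $H$, and times $s_i\in A_G(u_i)$. The
four vertices are distinct, because $K\ge2$. By Lemma~\ref{lem:modif}(b), for
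almost every choice of the times, adding the edges $x_i=(wu_i,s_i)$ to $G$ adds
them to $H$ and changes nothing else. So $w$ becomes a fork. Different choices
give different triples $(x_1,x_2,x_3)$, and these triples form a set of
$\lambda^{\otimes3}$-measure $IY/n^3$. Therefore
\begin{equation}\label{star}
\frac{\E[IY]}{n^3}\le\frac{12n}K .
\end{equation}

It remains to compare $Y$ with $Z_K$. Suppose that there is a large component,
and let $S=a(C^*)+Z_K$. Consider all ordered triples of vertices that lie in
large components, not all in the same one. The sum of $a(u_1)a(u_2)a(u_3)$ over
these triples is
\[
S^3-\sum_{C\text{ large}}a(C)^3\ \ge\ S^3-a(C^*)S^2\ =\ Z_KS^2\ \ge\ Z_K^3 .
\]
Such a triple is split unless two of its vertices are at distance less than $K$.
The degrees in $H$ are less than $k$, so there are at most $3k^Kn^2$ exceptions,
and each contributes at most $t^3$. Thus
\[
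Z_K^3\le Y+3t^3k^Kn^2,
\]
which also holds if there is no large component. With \eqref{star} and $I\le n$,
this gives
\[
\E\Bigl[\frac In\Bigl(\frac{Z_K}n\Bigr)^3\Bigr]\le\frac{12}K+\frac{3t^3k^K}n .
\]
Finally $Z_K/n\le t$, and $I/n\to e^{-t}$ by Corollary~\ref{cor:lln}. By
Jensen's inequality,
\[
\limsup_n\Bigl(\frac{\E Z_K}n\Bigr)^3
\le\limsup_n\E\Bigl[\Bigl(\frac{Z_K}n\Bigr)^3\Bigr]\le\frac{12e^t}K .
\]
This proves Lemma~\ref{lem:weight}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
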